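# Uniqueness and stability of asymmetric solitons in a nonlocal nonlinear coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the symmetry-breaking bifurcation (SBB) of solitons in a dual-core waveguide with thermal nonlinearity of correlation radius $\sqrt d$, without an ansatz or numerical input. For every $d$, the symmetric solitons have exactly one bifurcation point, $P_{\rm bif}(d)$. For $d\ge15$ we classify the nodeless solitons at all powers $P$. Asymmetric solitons exist if and only if $P>P_{\rm bif}$, they form a single mirror pair, and they are orbitally stable ground states. In particular, the SBB is supercritical. The same classification holds for arbitrary $d$ at $P\ge180/\sqrt d$. For small $d$ we prove that the SBB is subcritical and find the exact slope of $P_{\rm bif}(d)$. For large $d$, explicit bounds give $P_{\rm bif}\sim4\sqrt d$.

## I. Introduction

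In a symmetric dual-core waveguide, self-focusing competes with tunneling between the cores. Above a critical power, symmetric solitons lose stability and asymmetric ones take over. For the Kerr nonlinearity the SBB point is known exactly [1]. Numerical and variational studies show that this bifurcation is subcritical, so the asymmetric branch is unstable where it emerges [2,3]. Existence of asymmetric states at weak coupling has been proved by perturbation methods [4]. A recent review is Ref. [5].

Shi, Malomed, Ye and Chen [6] introduced the coupler with a nonlocal thermal nonlinearity. They found numerically that the SBB becomes supercritical at $d\approx0.05$, and concluded that all asymmetric solitons are then stable. Their analytical results were a variational approximation for small $d$ and a study of a separate model of the Snyder–Mitchell type. A supercritical SBB was later found numerically in dipolar condensates too [7]. Rigorous results on symmetry breaking with nonlocal interactions exist for a single field in an external potential [8]. To our knowledge, there has been no proof of the change of type in the nonlocal coupler, of stability along a whole asymmetric branch, or of the absence of other branches.

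The objective of this work is to supply these proofs. The main tool is an exact formula for the second variation of the energy, in which a perturbation is written as a displacement of the total intensity combined with a rotation between the cores. The use of displacements is inspired by McCann's displacement convexity [9]. The argument with monotone ratios in Sec. IV A adapts an idea used for the Choquard equation in Ref. [10].

Section II presents the model and the results. Section III derives estimates that apply to arbitrary solitons, and Sec. IV uses them to analyze the SBB. Section V states what remains open.

## II. The model

The fields $u,v$ and index perturbations $m,n$ obey [6]

$$
\begin{aligned}
&iu_z+\tfrac12u_{xx}+mu+v=0, && m-d\,m_{xx}=|u|^2,\\
&iv_z+\tfrac12v_{xx}+nv+u=0, && n-d\,n_{xx}=|v|^2,
\end{aligned}\tag{1}
$$

with power $P=\int(|u|^2+|v|^2)$. Throughout, a *soliton* is a solution $e^{ibz}(U,V)$ with positive $U,V\in H^1(\mathbb R)$, counted up to translation and phase. It is *symmetric* if $U\equiv V$. A *ground state* minimizes the energy at fixed power. Orbital stability refers to the $H^1$ norm.

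**Theorem 1 (arbitrary nonlocality).** Let $d>0$. There is exactly one symmetric soliton for each $P>0$, and exactly one power $P_{\rm bif}(d)$ at which asymmetric solitons branch off this family. The symmetric soliton is orbitally stable for $P<P_{\rm bif}$ and linearly unstable for $P>P_{\rm bif}$. Every asymmetric soliton has $P>4\sqrt d$. For $d\ge4$,

$$
4\sqrt d<P_{\rm bif}<4\sqrt d\left(\frac{2d^{1/3}+1}{2d^{1/3}-1}\right)^2. \tag{2}
$$

**Theorem 2 (weak nonlocality).** For all sufficiently small $d$, the SBB is subcritical, and the asymmetric solitons near it are linearly unstable. The ground state is already asymmetric slightly below $P_{\rm bif}$. As $d\to0$,

$$
P_{\rm bif}=\frac8{\sqrt3}\left[1+\frac{112}{45}\,d+o(d)\right]. \tag{3}
$$

**Theorem 3 (main result).** Suppose that $d\ge15$, or that $P\ge180/\sqrt d$.

1. If $P\le P_{\rm bif}$, the symmetric soliton is the only soliton of power $P$. It is the ground state and is orbitally stable.
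2. If $P>P_{\rm bif}$, there are exactly two asymmetric solitons of power $P$, related by swapping the cores. They are the ground states, each is orbitally stable, and $\mathrm dP/\mathrm db>0$ along their branch.

For $d\ge15$, this branch is smooth on $(P_{\rm bif},\infty)$ and tends to the symmetric soliton as $P\downarrow P_{\rm bif}$.

For the proofs, we measure $x$, $z$, the fields and the indices in units of $\sqrt d$, $d$, $1/\sqrt d$ and $1/d$. The correlation radius becomes 1, the coupling constant becomes $d$, and the power becomes $N=\sqrt d\,P$. Let $G=(1-\partial^2)^{-1}$, whose kernel is $\frac12e^{-|x-y|}$. Then $m=G(U^2)$, $n=G(V^2)$, and $Q=(U,V)$ is a critical point of $E+bN$, where

$$
E=\int\left[\tfrac12(U'^2+V'^2)-2dUV-\tfrac12(mU^2+nV^2)\right].
$$

The linearized operators are

$$
L_-=-\tfrac12\partial^2+b-\begin{pmatrix}m&d\\ d&n\end{pmatrix},\qquad L_+=L_--2\,\mathrm{diag}(UGU,\,VGV).
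$$

The second variation of $E+bN$ in a real direction $\chi$ is $\mathcal H(\chi)=2\langle\chi,L_+\chi\rangle$. We use three standard facts.

**(a)** $L_-\ge0$, with kernel spanned by $Q$. Since this eigenvalue is simple and isolated, real solutions close to $Q$ are also positive. If $\mathcal H>0$ on $Q^\perp$ except on multiples of $Q'$, the soliton is orbitally stable. If $\mathcal H$ takes a negative value on $Q^\perp$, it is linearly unstable [11].

**(b)** Call $Q$ *nondegenerate* if $\mathcal H$ is positive definite on the even part of $Q^\perp$. Since $\mathcal H(Q)<0$, the operator $L_+$ is then invertible on even functions and has one negative eigenvalue there. Moreover $\mathrm dN/\mathrm db>0$, and the implicit function theorem continues $Q$ uniquely in $(N,d)$.

**(c)** The infimum $e(N)$ of $E+dN$ at fixed $N$ is finite and negative, and $e(\lambda N)\le\lambda^2e(N)$ for $\lambda>1$. By the concentration-compactness argument of Ref. [12], ground states exist and form an orbitally stable set. They are positive up to a phase.

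It is convenient to introduce

$$
S,D=\frac{U\pm V}{\sqrt2},\quad \rho=S^2+D^2,\quad M=G\rho,\quad Z=2G(SD),\quad\varepsilon=2(b-d).
$$

The stationary equations become

$$
-S''+\varepsilon S=MS+ZD,\qquad -D''+(\varepsilon+4d)D=MD+ZS. \tag{4}
$$

Here $\varepsilon>0$, since otherwise $S$ would be positive, concave and decaying. Solitons are therefore smooth and decay exponentially.

The functions $(U,V,m,n)$ solve a cooperative, fully coupled system whose linearization at zero is positive definite. The moving-plane argument for such systems [13], applied on the line, shows that they are even about a common center, taken as $x=0$, with negative derivatives for $x>0$. Below, "decreasing" means nonincreasing in $|x|$.

## III. Analytical estimates

For a positive density $f$, define

$$
\alpha_f(x)=\int_0^\infty e^{-t}f(x-t)\,\mathrm dt,\quad \beta_f(x)=\int_0^\infty e^{-t}f(x+t)\,\mathrm dt,\quad H_f=\frac f{\alpha_f}+\frac f{\beta_f}.
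$$

Then $\alpha_f'=f-\alpha_f$, $\beta_f'=\beta_f-f$ and $Gf=(\alpha_f+\beta_f)/2$. The function $H_f$ is a local inverse width. For $f=S^2$ we omit the subscript. We also put

$$
F=G(S^2),\quad\mu=F(0),\quad N_S=\int S^2,\quad k=-S'/S,\quad\tau=D/S.
$$

Note that $|\tau|<1$, so $N\le 2N_S$, and that $\mu<N_S/2$.

### A. The shape of the solitons

**Lemma 1.** Every soliton satisfies

$$
S^2k'\ge\tfrac12\alpha\beta, \tag{5}
$$

so $S$ is log-concave. An asymmetric soliton, after swapping the cores if necessary, has $D>0$, $\mu\ge2d$, and

$$
0\le-\tau'\le\min\{\tau,\ \tfrac12(1-\tau^2)\}\qquad(x\ge0). \tag{6}
$$

*Proof. The sign of $D$.* Let $A=-\partial^2+\varepsilon+4d-M$. Testing $L_-\ge0$ on vectors $(f,f)$ gives $A\ge4d$.

On odd functions, viewed on $x>0$, the kernel of $G$ is positive and $-Q'$ is a positive zero mode of $L_+$. Hence $L_+\ge0$ on odd functions, by the Perron–Frobenius argument. Testing on $(f,f)$ gives $A-2SGS\ge4d$ for odd $f$.

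Consider the compact operator $T=2A^{-1}SGS$, with eigenvalues $t_1>t_2\ge\dots\ge0$. Its kernel is positive, its odd eigenvalues are below 1, and $TD=D$ by Eq. (4).

Sturm–Liouville Green's functions are totally positive, and so are their compositions [14]. Thus $T\wedge T$ has a nonnegative kernel on $\{x_1<x_2\}$. By the Krein–Rutman theorem, its spectral radius $t_1t_2$ has a nonnegative eigenfunction, which we may symmetrize under $(x_1,x_2)\mapsto(-x_2,-x_1)$. The antisymmetric extension of this function has odd total parity. Therefore $t_1t_2$ is the product of an even and an odd eigenvalue of $T$, which gives $t_2<1$. So $D$, if nonzero, is the principal eigenfunction, and we may take $D>0$.

*Monotonicity.* Differentiating the equation for $D$ gives

$$
(A-2SGS)D'=M'D+ZS'+2SG(S'D)\le0\qquad(x>0).
$$

On odd functions the inverse $\sum_jT^jA^{-1}$ preserves the sign. Hence $D$ and $Z$ are decreasing. Next, Eq. (4) yields

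$$
-\tau''+2k\tau'=-S^{-2}(S^2\tau')'=Z(1-\tau^2)-4d\tau. \tag{7}
$$

Suppose $\tau'>0$ on a maximal interval in $x>0$. The right-hand side of Eq. (7) is nonpositive at its left end and strictly decreases inside it. Then $S^2\tau'$ increases from zero. This is impossible, because $S^2\tau'$ vanishes at the right end, whether finite or infinite. Thus $\tau'\le0$.

*Inequality (5).* With $W=M+Z\tau$ we have $k'=k^2-\varepsilon+W$ and $(S^2k')'=S^2W'$. The function $W-F=G(D^2)+Z\tau$ is decreasing, and $(\alpha\beta)'=2S^2F'$. Integration from $x$ to infinity gives Eq. (5). Also $k\le\sqrt\varepsilon$, since otherwise $k$ would blow up.

*Inequality (6).* Let $\mathcal A=-\partial^2+2k\partial+2k'+2Z\tau+4d$. It has bounded drift and a potential at least $4d$, so it obeys the maximum principle for bounded functions. Equation (7) shows that $\tau'$ is bounded and that $\mathcal A\tau'=Z'(1-\tau^2)$. Since $|Z'|\le Z$,

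$$
\mathcal A(\tau'+\tau)=(Z'+Z)(1-\tau^2)+2k'\tau+2Z\tau^2\ge0 .
$$

As $\tau'+\tau>0$ at $x=0$, we obtain $-\tau'\le\tau$.

For $\zeta=\tau'+(1-\tau^2)/2$, which is also positive at $x=0$,

$$
\mathcal A\zeta=(Z'+k')(1-\tau^2)+2d(1+\tau^2)+\tau'^2 .
$$

Use $Z'\ge-Z$, eliminate $Z$ by Eq. (7), and substitute $\tau''=\zeta'+\tau\tau'$. This gives $\mathcal A\zeta-\zeta'\ge|\tau'|(2k-\tau)$. The condition $V'\le0$ reads $|\tau'|\le k(1-\tau)$, so $2k>1+\tau$ wherever $\zeta<0$. The maximum principle for $\mathcal A-\partial$ then excludes $\zeta<0$.

*The bound on $\mu$.* By the Cauchy–Schwarz inequality,

$$
\langle Sf,G(Sf)\rangle\le\int Ff^2\le\mu\|f\|^2. \tag{8}
$$

Hence $4d\|D\|^2\le\langle D,AD\rangle=2\langle SD,G(SD)\rangle\le2\mu\|D\|^2$. ∎

The bound $|k|\le\sqrt\varepsilon$ gives $\alpha,\beta\ge S^2/(1+2\sqrt\varepsilon)$. Integrating the resulting lower bound on $k'$, and using $\varepsilon\le W(0)\le 2M(0)$, we find

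$$
\varepsilon\le N\le8\sqrt\varepsilon\,(1+2\sqrt\varepsilon)^2. \tag{9}
$$

Monotonicity also gives $M\le N/(2|x|)$. So solitons with $(N,d)$ in a compact subset of $(0,\infty)^2$ decay at a uniform exponential rate, and they form a compact set in $H^2$.

### B. The width of the solitons

**Lemma 2.** Every soliton has $H\ge2$ and $N_S\le4\mu+4$. If $\mu>15/2$, define $H_*>3$ by $H_*(H_*-1)(H_*-2)=4\mu$. Then

$$
H\ge H_*,\qquad N_S\le\frac{2\mu H_*}{H_*-2}=\tfrac12H_*^2(H_*-1). \tag{10}
$$

*Proof.* Work on $x\ge0$. Put $w=-F'/F\in[0,1)$, $J=F/(1-w^2)$ and $Y=S^2/\beta$. By log-concavity, $Y$ is nondecreasing and $H>Y\ge1+2k$. The definitions give $\alpha\beta=F^2(1-w^2)=2FS^2/H$, and

$$
\begin{aligned}
w'&=\tfrac12(1-w^2)(H-2), & (\ln\alpha\beta)'&=-wH,\\
(\ln H)'&=w(H-1)-2k, & (\ln J)'&=w(H-3).
\end{aligned}
$$

The function $\Gamma=\alpha\beta(\ln H)'$ vanishes at $0$ and at infinity. By Eq. (5),

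$$
\Gamma'=\alpha\beta\,[w'(H-1)-2k']\le\frac{\alpha\beta(1-w^2)}{2H}\,\big[H(H-1)(H-2)-4J\big].
$$

For any constant $H_0\ge2$, this implies

$$
4J\ge H_0(H_0-1)(H_0-2)\ \text{ everywhere}\quad\Longrightarrow\quad H\ge H_0. \tag{11}
$$

Indeed, on a maximal interval where $H<H_0$, the function $\Gamma$ starts from a nonpositive value and strictly decreases. So $H$ keeps decreasing and the interval is unbounded, which contradicts $\Gamma(\infty)=0$. Taking $H_0=2$ proves $H\ge2$.

Now let $J(0)=\mu>15/2$, and suppose that $J$ first reaches $3/2$ at $x_0$. There $H\le3$ and $F\le3/2$. Thus $k(x_0)\le1$, and $Y\le3$ on $[0,x_0]$. On this interval Eq. (5) gives $k'\ge\alpha/(2Y)\ge|F'|/6$. Hence $\mu-3/2\le6$, a contradiction.

So $J>3/2$, and Eq. (11) gives $H\ge3$. Then $J$ is nondecreasing, $J\ge\mu$, and Eq. (11) gives $H\ge H_*$. The second inequality in Eq. (10) follows from $N_S/2=\mu+\int_0^\infty\beta$ and $Y\ge Y(0)\ge H_*/2$.

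Finally, for arbitrary $\mu$, choose $x_0\in[0,\infty]$ such that $Y\le2$ before $x_0$ and $Y\ge2$ after it. Before $x_0$ we have $\alpha\le4k'$ and $k\le1/2$, so $\int_0^{x_0}S^2\le\alpha(x_0)-\mu+2$. After it, $\int_{x_0}^\infty S^2\le2\beta(x_0)$. Since $\alpha+\beta\le2\mu$ and $\beta\le\mu$, the sum is at most $2\mu+2$. ∎

**Corollary.** An asymmetric soliton with $d\ge15$ or $N\ge180$ has $H_\rho\ge5.6$.

*Proof.* If $d\ge15$, then $\mu\ge30$. If $N\ge180$, then $N_S\ge90$, and hence $\mu>15/2$. In both cases Lemma 2 gives $H\ge H_*\ge6$.

Write $\rho=gS^2$ with $g=1+\tau^2$, and let $x\ge0$. Since $g$ is decreasing, $\rho/\beta_\rho\ge S^2/\beta$. By Eq. (6), $|g'|\le\tau(1-\tau^2)<0.4$. The function $f(t)=e^{-t}S^2(x-t)$ is log-concave, so $f(0)\int_0^\infty tf\le(\int_0^\infty f)^2$. Therefore

$$
\alpha_\rho\le g\alpha+0.4\,\alpha^2/S^2,\qquad\text{whence}\qquad \rho/\alpha_\rho\ge S^2/\alpha-0.4 .
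$$

Adding the two bounds gives $H_\rho\ge H-0.4$. ∎

### C. The second variation of the energy

Put $\theta=2\arctan\tau$, $\sigma=\sin\theta$, $c=\cos\theta$ and $r=\rho'/\rho$. Subscripts 1 and 2 denote values at points $x_1<x_2$. Define

$$
\mathrm d\omega=\tfrac14e^{-(x_2-x_1)}\rho_1\rho_2\,\mathrm dx_1\mathrm dx_2,\quad p=\sigma_1\sigma_2,\quad\Pi(x)=\int_{x_1<x<x_2}(1+p)\,\mathrm d\omega .
$$

By Lemma 1, $p\ge0$, so $\Pi\ge\alpha_\rho\beta_\rho/4$.

Move each point $x$ to $x+t\xi(x)$, and assign to it the density $\rho/(1+t\eta)$ and the angle $\theta+t\vartheta$, where $\eta=\xi'$. This deformation preserves $N$. Every $\chi\in C_c^\infty$ orthogonal to $Q$ is tangent to such a deformation, with compactly supported

$$
\xi=-\frac2\rho\int_{-\infty}^xQ\cdot\chi,\qquad\vartheta=\delta\theta+\xi\theta' .
$$

Writing $\Delta=\xi_2-\xi_1$, the energy along the deformation is exactly

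$$
\begin{aligned}
E(t)={}&\int\rho\left\{\frac{[r-t\eta'/(1+t\eta)]^2+(\theta'+t\vartheta')^2}{8(1+t\eta)^2}-d\cos(\theta+t\vartheta)\right\}\\
&-\int e^{-t\Delta}\big[1+\sin(\theta_1+t\vartheta_1)\sin(\theta_2+t\vartheta_2)\big]\mathrm d\omega .
\end{aligned}
$$

The condition $E'(0)=0$, together with decay at infinity, gives

$$
4\Pi=\rho(\theta'^2-r'),\qquad(\rho\theta')'=\rho\,(4d\sigma-2cZ). \tag{12}
$$

To compute $\mathcal H=E''(0)$, we integrate the term containing $\rho'\eta\eta'$ by parts and use the first relation in Eq. (12):

$$
\begin{aligned}
\mathcal H={}&\int\left(\tfrac14\rho\eta'^2+3\Pi\eta^2\right)+\int\rho\left(\tfrac14\vartheta'^2-\eta\theta'\vartheta'+dc\,\vartheta^2\right)\\
&+\int\big[p(\vartheta_1^2+\vartheta_2^2)-2c_1c_2\vartheta_1\vartheta_2+2\Delta(c_1\vartheta_1\sigma_2+c_2\vartheta_2\sigma_1)-(1+p)\Delta^2\big]\mathrm d\omega .
\end{aligned}\tag{13}
$$

The negative terms will be controlled by two inequalities of the Hardy type.

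**Lemma 3.** If $H_\rho\ge H_0\ge2$, then

$$
\int\Delta^2\mathrm d\omega\le\frac4{H_0}\int\Pi\eta^2,\qquad
\int\left(\tfrac14\rho\eta'^2+\Pi\eta^2\right)\ge\frac{H_0(H_0-2)}{16}\int\rho\eta^2. \tag{14}
$$

*Proof.* Let $B_-=e^x\alpha_\rho$ and $B_+=e^{-x}\beta_\rho$. Then $\mathrm d\omega=\frac14\mathrm dB_-(x_1)\,|\mathrm dB_+(x_2)|$ and $H_\rho=(\ln(B_-/B_+))'$. With $j=H_\rho/\sqrt{B_-B_+}$, use

$$
\Delta^2\le\int_{x_1}^{x_2}j\ \int_{x_1}^{x_2}\frac{\eta^2}{j}.
$$

After integration over $\omega$, the coefficient of $\eta^2(x)/j(x)$ is

$$
\frac14\left[B_+\int_{-\infty}^xB_-j+B_-\int_x^\infty B_+j\right]=\sqrt{B_-B_+},
$$

because the two integrals equal $2\sqrt{B_-/B_+}$ and $2\sqrt{B_+/B_-}$. Thus $\int\Delta^2\mathrm d\omega\le\int\alpha_\rho\beta_\rho\eta^2/H_\rho$, which proves the first inequality.

By Eq. (12), $\Pi\ge-\rho r'/4$. The left-hand side of the second inequality is therefore at least $\frac14\int[(\rho\eta)']^2/\rho$. Direct differentiation shows that the positive function $f=\sqrt{\alpha_\rho\beta_\rho}$ satisfies

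$$
-(f'/\rho)'=\tfrac14H_\rho(H_\rho-2)\,f/\rho .
$$

Expanding $\int f^2[(\rho\eta/f)']^2/\rho\ge0$ gives $\int[(\rho\eta)']^2/\rho\ge\frac14\int H_\rho(H_\rho-2)\rho\eta^2$. ∎

**Proposition.** The form $\mathcal H$ is positive on $Q^\perp$, except on multiples of $Q'$, in the following cases:

1. $Q$ is any symmetric soliton, and the perturbation is equal in the two cores.
2. $Q$ is any asymmetric soliton with $d\ge15$ or $N\ge180$, and the perturbation is arbitrary.

*Proof.* In case 1, $\theta=\vartheta=0$ and $H_\rho=H\ge2$. Equations (13) and (14) give $\mathcal H\ge\int\Pi\eta^2$.

In case 2, $\sigma>0$, and we set $\vartheta=\sigma h$. Integration by parts and the second relation in Eq. (12) give

$$
\int\rho\left(\tfrac14\vartheta'^2+dc\,\vartheta^2\right)=\tfrac14\int\rho\sigma^2(h'^2+\theta'^2h^2)+\int p\,(c_1^2h_1^2+c_2^2h_2^2)\,\mathrm d\omega .
$$

The coupling constant drops out, and Eq. (13) becomes

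$$
\begin{aligned}
\mathcal H={}&\int\left(\tfrac14\rho\eta'^2+3\Pi\eta^2\right)-\int(1+p)\Delta^2\mathrm d\omega\\
&+\int\rho\left[\tfrac14\sigma^2(h'^2+\theta'^2h^2)-\eta\theta'(\sigma h'+c\theta'h)\right]\\
&+\int p\left[h_1^2+h_2^2-2c_1c_2h_1h_2+2\Delta(c_1h_1+c_2h_2)\right]\mathrm d\omega .
\end{aligned}\tag{15}
$$

Completing the squares in $h'$ and $h$ bounds the bracket in the second line below by $-\eta^2\theta'^2/\sigma^2$. This is at least $-\eta^2$, by Eq. (6) and the identity $\theta'/\sigma=\tau'/\tau$.

In the third line we minimize over $h_1,h_2$. With $\Sigma=\sigma_1^2+\sigma_2^2\ge2p$, the minimum of the integrand is

$$
-p\,\frac{c_1^2+c_2^2+2c_1^2c_2^2}{1-c_1^2c_2^2}\,\Delta^2=-p\,\frac{4-3\Sigma+2p^2}{\Sigma-p^2}\,\Delta^2\ge-2(1-p)\Delta^2,
$$

since the last fraction decreases with $\Sigma$. Consequently,

$$
\mathcal H\ge\int\left(\tfrac14\rho\eta'^2+3\Pi\eta^2-\rho\eta^2\right)-3\int\Delta^2\mathrm d\omega .
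$$

By the Corollary, Lemma 3 applies with $H_0=5.6$. Then $3-12/H_0=6/7$ and $H_0(H_0-2)/16=1.26$, so

$$
\mathcal H\ge\left(\tfrac67\cdot1.26-1\right)\int\rho\eta^2=0.08\int\rho\eta^2 .
$$

The bounds in both cases extend to $\chi\in H^1\cap Q^\perp$ by density and Fatou's lemma. If $\mathcal H(\chi)=0$, then $\xi$ is constant, and subtracting a multiple of $Q'$ makes $Q\cdot\chi\equiv0$. In case 1 this means $\chi=0$. In case 2, apply Eq. (15) to cutoffs of $\chi$, which have $\eta=0$. Its third line is then positive definite, so $h\equiv0$ and again $\chi=0$. ∎

## IV. The symmetry-breaking bifurcation

### A. The bifurcation point: proof of Theorem 1

For $D=0$, the stationary problem is $-S''+\varepsilon S=MS$, $-M''+M=S^2$. This system also describes quadratic solitons. For each $\varepsilon>0$ it has a positive, even, decaying solution [15], which is unique [16]. By the Proposition and fact (b), applied to symmetric perturbations, this solution is smooth in $\varepsilon$ and $\mathrm dN/\mathrm d\varepsilon>0$. By Eq. (9), $N$ takes each positive value exactly once.

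At this soliton, $2L_+$ splits into the blocks $\Lambda$ and $\Lambda+4d$, where

$$
\Lambda=-\partial^2+\varepsilon-M-2SGS .
$$

By the Proposition, $\Lambda$ has exactly one negative eigenvalue, which we denote by $-4\kappa(N)$. Its normalized eigenfunction $\phi$ is positive and even. By fact (a), the soliton is stable for $\kappa<d$ and unstable for $\kappa>d$. If $\kappa\ne d$, it is isolated among solitons of the same power, and no branching occurs.

At $d=\kappa(N)$ the Crandall–Rabinowitz theorem [17] applies, with $d$ as the parameter and $N$ fixed. The nearby asymmetric solitons form a single curve, along which $D/\|D\|\to\pm\phi$. By Lemma 1, $\phi/S$ is therefore decreasing.

It remains to show that $\kappa$ increases with $\varepsilon$. We first prove that $\chi/S$ is decreasing, where $\chi=\partial_\varepsilon S$. Put

$$
R=(-\partial^2+\varepsilon)^{-1},\qquad K=R\,(M+2SGS).
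$$

Let $\mathcal C$ be the closed cone of even $H^1$ functions $Sf$ with $f$ decreasing. It contains $\pm S$. On even functions, $R$ and $G$ are totally positive Green's operators on the half-line. Hence, for even $g>0$, the maps $f\mapsto R(gf)/Rg$ and $f\mapsto G(gf)/Gg$ preserve monotonicity [14]. Since $S=R(MS)$, it follows that

$$
K\mathcal C\subset\mathcal C,\qquad -RS=R\big[MS\,(-1/M)\big]\in\mathcal C .
$$

The operator $K$ is compact and self-adjoint for the product $\langle\cdot,R^{-1}\cdot\rangle$, and $KS=3S$. Its other even eigenvalues lie in $[0,1)$, because $\Lambda=R^{-1}(1-K)$ has one negative eigenvalue and no even kernel. The equation $\Lambda\chi=-S$ reads $\chi=K\chi-RS$. Its Neumann series converges modulo multiples of $S$, so $\chi\in\mathcal C$.

First-order perturbation theory gives

$$
4\,\frac{\mathrm d\kappa}{\mathrm d\varepsilon}=2\langle\Phi,\chi\rangle-1,\qquad\Phi=S\,G(\phi^2)+2\phi\,G(S\phi).
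$$

The ratio $\Phi/(MS)$ is decreasing because $\phi/S$ is. Also, $\Lambda S=-2MS$ implies $\langle MS,\chi\rangle=N/2$. Chebyshev's integral inequality, first with weight $MS^2$ and then with weight $S^2$, yields

$$
2\langle\Phi,\chi\rangle\ge\frac{N\langle\Phi,S\rangle}{\int MS^2}>\frac{N\int M\phi^2}{\int MS^2}\ge1 .
$$

Thus $\mathrm d\kappa/\mathrm dN>0$.

Testing $\Lambda$ on $S$ and using $e^{-|x-y|}\ge e^{-|x|-|y|}$ bounds $\kappa$ from below. Equation (8) and $L_-\ge0$ bound it from above. Together,

$$
\mu^2/N\le\kappa\le\mu/2<N/4. \tag{16}
$$

Since $N\le4\mu+4$, the function $\kappa(N)$ increases from 0 to infinity. The equation $\kappa(\sqrt d\,P_{\rm bif})=d$ therefore has exactly one root.

The lower bound in Eq. (2) follows from Eq. (16). For $d\ge4$, the soliton at the bifurcation has $\mu\ge2d>15/2$. Equations (10) and (16) then give $N\le4d\,H_*^2/(H_*-2)^2$. As $(H_*-1)^3>4\mu\ge8d$, the upper bound follows. Finally, an asymmetric soliton has $N>2\mu\ge4d$ by Lemma 1, that is, $P>4\sqrt d$. ∎

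### B. The weakly nonlocal coupler: proof of Theorem 2

Put $X=\sqrt\varepsilon\,x$, $(S,D)=\sqrt{2\varepsilon}\,(s,a)$, $\lambda=4d/\varepsilon$ and $G_\varepsilon=(1-\varepsilon\partial_X^2)^{-1}$. Then

$$
\begin{aligned}
-s''+s&=2s\,G_\varepsilon(s^2+a^2)+4a\,G_\varepsilon(sa),\\
-a''+(1+\lambda)a&=2a\,G_\varepsilon(s^2+a^2)+4s\,G_\varepsilon(sa).
\end{aligned}\tag{17}
$$

In the units of Eq. (1), $b=1+2/\lambda$ and $P=4\lambda^{-1/2}\int(s^2+a^2)$.

Let $\psi=\operatorname{sech}X$ and $\Lambda_0=-\partial^2+1-6\psi^2$. We use

$$
\Lambda_0\psi=-4\psi^3,\qquad\Lambda_0\psi^2=-3\psi^2,\qquad\Lambda_0\psi^3=-8\psi^3+6\psi^5,
$$

and $\int\psi^{2j}=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $j=1,\dots,4$.

At $\varepsilon=0$, the bifurcating branch is

$$
a=t\psi^2+O(t^3),\qquad s=\psi+t^2s_2+O(t^4),\qquad\lambda=3+\lambda_2t^2+O(t^4).
$$

The first equation gives $\Lambda_0s_2=6\psi^5$, so $s_2=\psi^3-2\psi$. Solvability of the second gives $\frac43\lambda_2=\int(12\psi^5s_2+2\psi^8)=-\frac{64}5$. Since $\int(s^2+a^2)=2-4t^2+O(t^4)$,

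$$
\lambda=3-\tfrac{48}5t^2+O(t^4),\qquad P=\tfrac8{\sqrt3}\left[1-\tfrac25t^2+O(t^4)\right].
$$

Now fix $d$ and set $\varepsilon=4d/\lambda$. The operator $G_\varepsilon-1$ and its $\lambda$-derivatives are $O(d)$ as maps $H^2\to L^2$. The coefficients of the Lyapunov–Schmidt reduction of Eq. (17) thus converge as $d\to0$, and both $t^2$ coefficients stay negative. So $P<P_{\rm bif}$ and $\mathrm dP/\mathrm db<0$ near the bifurcation.

There, $\partial_bQ$ is a positive direction of $\mathcal H$ that is $\mathcal H$-orthogonal and complementary to $Q^\perp$. As $\mathcal H(Q)<0$, the form has a negative direction in $Q^\perp$, which proves the instability.

The reduced energy at fixed power is $e_0(P)-c_1(P-P_{\rm bif})t^2+c_2t^4+\dots$, with $c_1>0$ by Sec. IV A. The backward direction of the branch means $c_2<0$. Hence the symmetric soliton is not a ground state at $P_{\rm bif}$, nor, by continuity, slightly below it.

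To obtain Eq. (3), expand the symmetric soliton as $s=\psi+\varepsilon s_1+O(\varepsilon^2)$. This is valid in $H^2$, because $\psi$ is smooth and $\Lambda_0$ is invertible on even functions. From $\Lambda_0s_1=2\psi(\psi^2)''$ we find $s_1=2\psi-2\psi^3$, so $\int s^2=2+\frac83\varepsilon+O(\varepsilon^2)$. The first-order change of the linearized operator is

$$
\Lambda_1f=-\big[12\psi s_1+2(\psi^2)''\big]f-4\psi(\psi f)'',\qquad\Lambda_1\psi^2=-68\psi^4+84\psi^6 .
$$

The bifurcation therefore occurs at

$$
\lambda=3-\tfrac34\varepsilon\langle\psi^2,\Lambda_1\psi^2\rangle+o(\varepsilon)=3-\tfrac{16}5\varepsilon+o(\varepsilon).
$$

Thus $P_{\rm bif}=\frac8{\sqrt3}[1+\frac{28}{15}\varepsilon+o(\varepsilon)]$. Substituting $\varepsilon=\frac43d+o(d)$ gives Eq. (3). ∎

The exact slope at $d=0$ is $896/(45\sqrt3)\approx11.496$. It lies between the numerical estimate $10.867$ and the variational estimate $11.758$ of Ref. [6].

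### C. The strongly nonlocal coupler: proof of Theorem 3

Fix $N$ and $d_0$, with $d_0\ge15$ or $N\ge180$. This hypothesis persists when $d$ increases at fixed $N$. By the Proposition, every asymmetric soliton of power $N$ with $d\ge d_0$ is nondegenerate.

Take any such soliton with $D>0$ at $d=d_0$, and continue it as an asymmetric soliton over a maximal interval $[d_0,d_1)$. By Theorem 1, $d_1\le N/4$. By the compactness established after Eq. (9), the branch has limit points as $d\to d_1$.

An asymmetric limit point would be nondegenerate and would allow further continuation. So the branch converges to the symmetric soliton, and Sec. IV A forces $d_1=\kappa(N)$. An asymmetric soliton can therefore exist only if $d_0<\kappa(N)$, that is, only if $P>P_{\rm bif}$.

Suppose there were two different solitons with $D>0$ at $d_0$. Their continuations never meet, by local uniqueness. For $d$ close to $\kappa(N)$, both lie on the single Crandall–Rabinowitz arc with $D>0$. Nondegeneracy makes $d$ locally injective along this arc, and hence strictly monotone. The two continuations must then coincide, a contradiction.

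It follows that for $P\le P_{\rm bif}$ the ground state, which exists by fact (c), is the symmetric soliton. For $P>P_{\rm bif}$ the symmetric soliton is not a local minimizer, so the ground states are asymmetric. They are precisely the unique mirror pair.

The two mirror orbits are a positive distance apart, so fact (c) gives orbital stability of each. Fact (b) gives smoothness of the branch and $\mathrm dP/\mathrm db>0$. For $d\ge15$, the only soliton at $P=P_{\rm bif}$ is symmetric, so compactness gives convergence to it as $P\downarrow P_{\rm bif}$. ∎

## V. Conclusion

We have proved that nonlocality changes the SBB of the thermal coupler from subcritical to supercritical, as found numerically in Ref. [6]. For $d\ge15$ the diagram of nodeless solitons is complete. It has no folds, secondary bifurcations or detached branches, and every asymmetric soliton is an orbitally stable ground state. For every $d$, the symmetric family changes stability exactly once.

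The limit $P_{\rm bif}\sim4\sqrt d$ has a simple meaning. A narrow beam of power $P_u$ raises the index of its own core by about $P_u/(2\sqrt d)$, and $4\sqrt d$ is the threshold of the resulting two-mode system. This uniform shift can be removed by a phase transformation in one core, but not in two cores that exchange power. The Snyder–Mitchell coupler of Ref. [6] omits it, and so does not capture the SBB of Eq. (1) at large $d$.

The constants 15 and 180 are sufficient and are not claimed to be sharp. The range of small $d$ in Theorem 2 is not explicit. We have not located the crossover, placed numerically near $d=0.05$ [6], or shown that it occurs only once. Uniqueness of the asymmetric branch for $d<15$ at $P<180/\sqrt d$ also remains open, and antisymmetric solitons were not considered.
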